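\documentclass[11pt, twoside]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Brays}{\mathcal{B}_{\operatorname{rays}}}
\newcommand{\ov}{\overline}
\renewcommand{\phi}{\varphi}

\title{Puzzle pieces and the number of\\ rationally invisible repelling orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a transcendental entire map with bounded singular set, whose periodic rays exist and land. Benini and Fagella bounded the number of Cremer, Siegel and rationally invisible cycles of $f$ by the number of singular orbits outside the attracting and parabolic basins. We give a short proof which treats the three kinds of cycles together, by applying the Schwarz Lemma to one puzzle piece. It gives their bound whenever there are finitely many singular values. With infinitely many it gives the same bound except in one configuration, where singular values accumulate at an iterated preimage of the landing point of a ray pair. The original argument does not treat this configuration either, and for it we prove only a weaker bound.
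\end{abstract}

\section{Introduction}

Let $f$ be a transcendental entire function, and denote by $S(f)$ the closure of the set of its critical and asymptotic values. The points of $S(f)$ are the \emph{singular values}, and $f$ is a covering over every domain which avoids them. Their forward orbits are the \emph{singular orbits}. When counting, we identify two singular orbits that meet.

Singular orbits limit the number of non-repelling cycles. By the \emph{Fatou-Shishikura inequality} \cite{Sh87,EL92}, a map with $q$ singular values has at most $q$ such cycles. They also limit the number of certain repelling cycles, which are defined in terms of \emph{rays}. These are curves in the escaping set $I(f)=\{z: f^n(z)\to\infty\}$. They exist for all maps in the class $\Brays$ of finite compositions of transcendental entire functions of finite order with bounded singular sets \cite{RRRS}.

\begin{defn}[Rationally invisible orbit]
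A repelling cycle is \emph{rationally invisible} if no periodic ray lands at any of its points.
\end{defn}

There are no such cycles if the postsingular set is bounded \cite{BR20}, and an exponential map has at most one \cite{Re06}. For polynomials they can be added to the count in the Fatou-Shishikura inequality \cite{LP96,BCLOS16}. Benini and Fagella \cite{BF20b} extended this refinement to $\Brays$, and our purpose is to give a simpler proof of their result. To state exactly what we prove we need one more definition.

\begin{defn}[Exceptional singular value]\label{defn:exceptional}
A singular value $s$ is \emph{exceptional} if both of the following hold.
\begin{itemize}
\item[(a)] Some iterate of $s$ is the common landing point of $\nu\geq 2$ periodic rays, where $\nu$ counts all periodic rays landing there.
\item[(b)] $s$ is the limit of a sequence of distinct singular values, no two of which lie in the same component of an attracting or parabolic basin.
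\end{itemize}
\end{defn}

There are no exceptional values if $S(f)$ is finite. There are none either if all but finitely many singular values lie in finitely many components of attracting or parabolic basins, or if no accumulation point of $S(f)$ is eventually periodic.

\begin{mainthm}
Let $f\in\Brays$. Assume that all periodic rays land and that no singular orbit meets a periodic ray. Suppose that at most $q<\infty$ singular orbits lie outside the attracting and parabolic basins. Write $N_{\mathrm{indifferent}}$ for the number of Cremer cycles and cycles of Siegel disks, and $N_{\mathrm{invisible}}$ for the number of rationally invisible cycles. If no singular value is exceptional, then
\begin{equation}\label{eq:main}
N_{\mathrm{indifferent}}+N_{\mathrm{invisible}}\leq q .
\end{equation}
In general \eqref{eq:main} holds with $q+\sum(\nu-1)$ in place of $q$, where the sum runs over the singular orbits of the exceptional values.
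\end{mainthm}

In \cite{BF20b} the inequality \eqref{eq:main} is stated without any proviso on exceptional values, so in that one case we fall short of the published statement. The published proof does not cover the case either. It rests on an alternative: either one singular orbit follows the cycle forever through the regions cut out by periodic rays, or infinitely many singular values do so for longer and longer times. In \cite[Section 6]{BF20b} the second possibility is dismissed because only finitely many singular orbits lie outside the basins. However, the singular values in question may all lie inside basins and converge to a repelling periodic point on the boundary of two regions. Two cycles would then have only this one orbit to be charged to. We can neither exclude this situation nor give an example of it. We do recover the alternative itself without any proviso (Corollary~\ref{cor:alternative}), and we deal with its second possibility whenever the limit is not exceptional.

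Every attracting or parabolic cycle has a singular value in its basin \cite[Theorem 7]{Be93}. So the Main Theorem gives the following.

\begin{cor}
Let $f\in\Brays$ have $q<\infty$ singular values. Assume that periodic rays land and are disjoint from the singular orbits. Then $f$ has at most $q$ cycles which are non-repelling or rationally invisible.
\end{cor}

As in \cite{BF20b}, different cycles are kept apart by the Separation Theorem of \cite{BF15}. The work lies in finding a singular value for each cycle. In \cite{BF20b} this is done for invisible cycles by controlling the size of pullbacks of fundamental domains, and indifferent cycles are imported from \cite{BF20a}. We pull back the separating rays instead. If the resulting pieces around the cycle are free of singular values, then an inverse branch maps one simply connected piece strictly into itself. The Schwarz Lemma shows that the cycle is repelling, and the pigeonhole principle produces a periodic ray in the piece, which must land on the cycle. No estimate of diameters is needed, and no result of \cite{BF20a} or \cite{BF20b} is used.

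Several of the ideas come from earlier work. Kiwi \cite{Ki00} pulled back the fixed rays of Goldberg and Milnor \cite{GM93} to separate critical points from Cremer points. The use of the Schwarz Lemma on a puzzle piece of degree one is standard for polynomials; see \cite[Lemma 4.4]{Wa26} for a recent instance, and \cite[Lemma 4.3]{CGZ26} for an argument with sectors similar to the one in Proposition~\ref{prop:branch}. Schleicher and Zimmer \cite{SZ03} and Mihaljevi\'c-Brandt \cite{MB10} found periodic addresses by pulling back a curve to infinity and proving that only finitely many classes occur. Our Claim~\ref{claim:finite} adapts an argument of Rempe \cite[Section 3]{Re08}, and our tails are a local form of the fundamental tails of \cite{BR20}.

Section~\ref{sect:background} collects the results that we quote. In Section~\ref{sect:pieces} we construct the contracting inverse branch, and in Section~\ref{sect:ray} the periodic ray. The count is carried out in Section~\ref{sect:count}.

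\subsection*{Notation}
Closures and boundaries are taken in $\C$, and $J(f)$ is the Julia set. A statement holds \emph{far out} on a set if it holds at all points of the set with sufficiently large modulus. A cycle of Siegel disks is represented by the cycle of its centers.

\section{Background}\label{sect:background}

\subsection*{Fundamental domains, rays and tails}

Let $g\in\Brays$; later $g$ will be an iterate of $f$. We recall the standard setup from \cite[Section 2]{BF15} and \cite[Section 2]{Re08}. Take a disk $D$ centered at $0$ which contains $S(g)$ and $g(0)$. There is an arc $\delta$ from $\partial D$ to infinity, otherwise outside $\ov D$, with $g(\delta)\subset\ov D$. Put $\Omega=\C\setminus(\ov D\cup\delta)$. The components of $g^{-1}(\Omega)$ are the \emph{fundamental domains}. They are disjoint from $\delta$, and a bounded set meets only finitely many of them. Each fundamental domain $F$ is mapped conformally onto $\Omega$, and we call the inverse $\phi_F:\Omega\to F$.

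A \emph{ray} is an injective curve $G:(0,\infty)\to I(g)$ which is maximal with the following properties: $g^n(G(t))\to\infty$ as $t\to\infty$ for each $n\geq0$; $g^n\to\infty$ uniformly on each $G([t_0,\infty))$; and no $g^n(G)$, $n\geq 0$, contains a critical point. A ray is \emph{broken} if it could be prolonged on dropping the last condition. It \emph{lands} at $x\in\C$ if it is not broken and $G(t)\to x$ as $t\to0$. It is \emph{periodic} if $g^k(G)\subset G$ for some $k\geq1$. It has \emph{address} $F_0F_1F_2\ldots$ if, for each $n$, we have $g^n(G(t))\in F_n$ for all large $t$. The iterates of $g$ belong to $\Brays$ and have the same rays as $g$.

The following facts are in \cite[Section 2, in particular Lemma 2.3 and Proposition 2.11]{BF15}, which builds on \cite{EL92,RRRS}. The last assertion is the Snail Lemma \cite{Mi06}.

\begin{prop}[Periodic rays]\label{prop:rays}
Let $g\in\Brays$ and assume that its periodic rays land.
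\begin{itemize}
\item[\rm(a)] Rays are pairwise disjoint subsets of $J(g)$, and every ray has an address.
\item[\rm(b)] Every sequence of fundamental domains of period $k$ is the address of exactly one ray $G$, and $g^k(G)=G$.
\item[\rm(c)] If $g^k(G)=G$, then $g^k:\ov G\to\ov G$ is a homeomorphism without critical points, and all its backward orbits converge to the landing point. This point is a repelling or parabolic fixed point of $g^k$.
\end{itemize}
\end{prop}

For each $R>0$ choose a domain $\Omega_R\subset\Omega\cap\{|z|>R\}$ such that $\Omega\setminus\Omega_R$ is bounded. The \emph{tail} of a finite word $w=F_0\ldots F_{L-1}$ is
\[
\tau_w(R)=\{z:\ g^i(z)\in F_i \text{ for } 0\leq i<L,\ \text{ and } g^L(z)\in\Omega_R\}.
\]
Since $g$ is bounded on bounded sets, $\phi_F(z)\to\infty$ as $z\to\infty$. In particular $\phi_F(z)\in\Omega$ for large $z\in\Omega$. Hence for large $R$ the tail equals $\phi_{F_0}\circ\dots\circ\phi_{F_{L-1}}(\Omega_R)$, so it is a \emph{connected} open subset of $\Omega$. As $R\to\infty$, the tail and its first $L$ images tend uniformly to infinity. If the address of a ray $G$ begins with $w$, then $G(t)\in\tau_w(R)$ for all large $t$.

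\subsection*{Separation by periodic rays}

From now on $f\in\Brays$ is a map whose periodic rays land. For $p\geq 1$ consider those rays fixed by $f^p$ which share their landing point with another ray fixed by $f^p$. Let $\Gamma(p)$ be the union of their closures. Then $f(\Gamma(p))=\Gamma(p)$, and $\Gamma(p)\subset\Gamma(p')$ when $p$ divides $p'$. The components of $\C\setminus\Gamma(p)$ are the \emph{basic regions} for $f^p$. A fixed point of $f^p$ is \emph{interior} if no ray fixed by $f^p$ lands at it. Attracting, Cremer, Siegel and rationally invisible points are interior whenever their period divides $p$.

\begin{thm}[Separation Theorem {\cite[Proposition A and Theorem C]{BF15}}]\label{thm:separation}
The set $\Gamma(p)$ consists of finitely many closed rays. Among the interior fixed points of $f^p$ and the immediate parabolic basins invariant under $f^p$, each basic region contains exactly one.
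\end{thm}

Thus each component of $\Gamma(p)$ is a \emph{star}, made of finitely many rays and their common landing point.

\section{Puzzle pieces around a periodic orbit}\label{sect:pieces}

In this section and the next we fix $p$, write $\Gamma=\Gamma(p)$, and consider a cycle $\XX$ of period $m$ which is disjoint from $\Gamma$. For $z\in\XX$ and $n\geq 0$, the \emph{puzzle piece} $U_n(z)$ is the component of $\C\setminus f^{-n}(\Gamma)$ containing $z$. The sets $f^{-n}(\Gamma)$ increase with $n$, so $U_{n+1}(z)\subset U_n(z)$. Also, $U_{n+1}(z)$ is a component of $f^{-1}(U_n(f(z)))$.

\begin{lem}\label{lem:pieces}
Puzzle pieces are simply connected and unbounded.
\end{lem}

\begin{proof}
If $Z$ is a bounded domain, then $f^n(Z)$ is a bounded domain whose boundary lies in $f^n(\partial Z)$. Let $Z$ be the inside of a Jordan curve in $U_n(z)$. Then $\partial f^n(Z)$ misses $\Gamma$. The components of $\Gamma$ are unbounded, so $f^n(Z)$ misses $\Gamma$ too, and $Z\subset U_n(z)$.

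If $U_n(z)$ were bounded, the choice $Z=U_n(z)$ would give a bounded domain with boundary in $\Gamma$. This is impossible, because compact subsets of a finite disjoint union of stars do not separate the plane.
\end{proof}

Fix $z_0\in\XX$, and put $g=f^{mp}$ and $V_n=U_{mpn}(z_0)$. The map $g$ fixes $z_0$ and every ray of $\Gamma$, and $V_n$ is the component of $\C\setminus g^{-n}(\Gamma)$ containing $z_0$.

\begin{prop}[A contracting inverse branch]\label{prop:branch}
Suppose that, for some $N$, none of the pieces $U_N(z)$, $z\in\XX$, contains a singular value of $f$. Then there are $M\geq1$ and a holomorphic map $\psi:V_M\to V_M$ such that
\begin{itemize}
\item[\rm(a)] $g\circ\psi=\mathrm{id}$, $\psi(z_0)=z_0$, and $\psi(V_n)=V_{n+1}$ for all $n\geq M$;
\item[\rm(b)] $\ov{V_M}\cap\Gamma=\emptyset$ and $\ov{V_{2M}}\subset V_M$;
\item[\rm(c)] $|\psi'(z_0)|<1$, and $\psi^n\to z_0$ on $V_M$.
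\end{itemize}
\end{prop}

\begin{proof}
For $n\geq N$ the map $f:U_{n+1}(z)\to U_n(f(z))$ is a covering of a simply connected domain, so it is conformal. Therefore $g:V_{n+1}\to V_n$ is conformal for $n\geq N$. Let $\psi:V_N\to V_{N+1}$ be its inverse for $n=N$. We take $M=N+1$, and (a) holds. Note that $V_N\neq\C$, since $S(f)\neq\emptyset$. By the Schwarz Lemma, every orbit of $\psi$ stays in a compact subset of $V_N$.

Suppose that $\ov{V_M}$ meets a star $Y$ of $\Gamma$, with landing point $x$. The map $g^M$ is a homeomorphism of $Y$ onto itself and is injective near each point of $Y$. So $g^{-M}(\Gamma)$ coincides with $Y$ in a neighborhood $O$ of $Y$. By the Schoenflies Theorem we may think of $Y$ as a union of straight half-lines, and choose $O$ to have connected intersection with each sector of $\C\setminus Y$. As $V_M$ meets $O\setminus Y$, it contains $O\cap\Sigma$ for one of the sectors $\Sigma$.

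Let $\chi$ be the local inverse of $g$ which fixes $x$. Near $x$ it preserves orientation and each ray of $Y$, and hence it preserves $\Sigma$. The $\chi$-orbits on a boundary ray of $\Sigma$ converge to $x$. Since $x$ is repelling or parabolic, they enter an arbitrarily small open disk or petal which $\chi$ maps into itself and on which $\chi^n\to x$. So there is a point $u$ whose $\chi$-orbit stays in $O\cap\Sigma\subset V_M$ and tends to $x$. But $g$ is injective on $V_M$ with inverse $\psi$, so $\psi^n(u)=\chi^n(u)\to x\notin V_N$. This contradiction shows that $\ov{V_M}\cap\Gamma=\emptyset$.

Now $g^M(\ov{V_{2M}})\subset\ov{V_M}$, so the connected set $\ov{V_{2M}}$ misses $g^{-M}(\Gamma)$ and lies in $V_M$. This proves (b). In particular $\psi^M(V_M)=V_{2M}\neq V_M$, as otherwise $V_M$ would be both open and closed. So $\psi$ is not an automorphism of $V_M$, and the Schwarz Lemma gives (c).
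\end{proof}

\section{Periodic rays in pieces without singular values}\label{sect:ray}

The following theorem is the core of the proof. It needs no assumption on the number of singular values or on their orbits.

\begin{thm}[Pieces without singular values]\label{thm:core}
Let $f\in\Brays$ be such that periodic rays land, and let $\XX$ be a cycle disjoint from $\Gamma(p)$. Suppose that, for some $N$, none of the pieces $U_N(z)$, $z\in\XX$, contains a singular value. Then $\XX$ is repelling, and each of its points is the landing point of a periodic ray.
\end{thm}

\begin{proof}
Let $z_0,g,M,\psi$ be as in Proposition~\ref{prop:branch}. By part (c), $\XX$ is repelling. To find the ray we use the fundamental domains of $g$, with $D$ chosen to contain $z_0$. Put $E=V_{2M+1}$, so that $\psi(E)\subset E$ and $\ov E\subset\ov{V_{2M}}\subset V_M$.

\begin{claim}\label{claim:finite}
The set $E\setminus\Omega$ is bounded, and $\psi(E\cap\Omega)$ is covered by a finite collection $\FF$ of fundamental domains.
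\end{claim}

If $z\in E\cap\delta$, then $z=\psi(g(z))$ and $g(z)$ lies in $\ov{V_{2M}}\cap\ov D$, a compact subset of $V_M$. So $E\cap\delta$ is bounded, and hence so is $E\setminus\Omega$. Since $\psi$ is continuous on $\ov E$, the set $A=\psi(E\setminus\Omega)$ is bounded too. Given $u\in E\cap\Omega$, follow a path in $E$ from $u$ to $z_0$ until it first leaves $\Omega$. The image of this path under $\psi$ ends in $A$, and before that it stays in the fundamental domain containing $\psi(u)$. Only finitely many fundamental domains come within distance $1$ of $A$, which proves the claim.

\begin{claim}\label{claim:tails}
Let $w$ be a word of length $L=2M+1$. If $R$ is large enough and $\tau_w(R)$ meets $E$, then $\tau_w(R)\subset V_M$.
\end{claim}

Let $w'$ consist of the last $M+1$ letters of $w$, and put $\tau'=\tau_{w'}(R)$. Then $g^M(\tau_w(R))\subset\tau'$, so $\tau'$ meets $V_M$. It is enough to show that $\tau'\cap\Gamma=\emptyset$. Indeed, $\tau_w(R)$ is then a connected set which misses $g^{-M}(\Gamma)$ and meets $V_M$.

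Each of the finitely many rays of $\Gamma$ is fixed by $g$, so it has a constant address $FFF\ldots$ and lies far out in $F$. By Proposition~\ref{prop:rays}(b), different rays have different domains $F$. Suppose that $\tau'$ meets the ray $G\subset\Gamma$ with address $FFF\ldots$. As $R$ is large, $w'=F\ldots F$. The connected set $\tau'$ meets both $V_M$ and its complement, so it contains a point $y\in\partial V_M$. Now $g^M(y)$ is a point of $\Gamma\cap F$ of large modulus, so it belongs to $G$. Far out on $G$, the inverse of $g|_G$ is $\phi_F$. Therefore $y=\phi_F^M(g^M(y))\in G$. This contradicts $\ov{V_M}\cap\Gamma=\emptyset$, and the claim follows.

\medskip
\emph{A periodic address.} By Lemma~\ref{lem:pieces} there is a sequence $u_j\to\infty$ in $E$. For each $n$ the points $\psi^n(u_j)\in E$ also tend to infinity. By Claim~\ref{claim:finite} and a diagonal argument, we may assume that for each $n\geq1$ there is $F_n\in\FF$ with $\psi^n(u_j)\in F_n$ for all large $j$. Since $\FF$ is finite, there are $n\geq L$ and $k\geq1$ with
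\[
F_nF_{n-1}\ldots F_{n-L+1}=F_{n+k}F_{n+k-1}\ldots F_{n+k-L+1}=:w .
\]
Put $a=F_{n+k}\ldots F_{n+1}$. The word $aw$ begins with $w$, and hence so does the periodic sequence $aaa\ldots$. Let $G$ be the ray with this address, and let $h:G\to G$ be the inverse of $g^k|_G$.

\medskip
\emph{The ray lands at $z_0$.} Take $R$ large and $\tau=\tau_w(R)$. This tail contains $\psi^n(u_j)$ for large $j$, so $\tau\subset V_M$ by Claim~\ref{claim:tails}. The maps $\psi^k$ and $\phi=\phi_{F_{n+k}}\circ\dots\circ\phi_{F_{n+1}}$ are inverse branches of $g^k$ on the domain $\tau$. They agree at $\psi^n(u_j)$ for large $j$, so they agree on $\tau$. Far out, $G$ lies in $\tau$ and $h=\phi$. Thus $G$ meets $V_M$, and $h=\psi^k$ far out on $G$.

In particular $G$ is not one of the rays of $\Gamma$. Since $G$ is periodic and these rays are fixed, $g^M(G)$ is not one of them either. So $G$ misses $g^{-M}(\Gamma)$, and $G\subset V_M$. The subset of $G$ on which $h=\psi^k$ is nonempty and closed. It is also open in $G$, because $g^k$ has no critical points on $G$. Hence $h=\psi^k$ on all of $G$. The orbits of $h$ converge to the landing point of $G$, and those of $\psi^k$ converge to $z_0$. So $G$ lands at $z_0$, which was an arbitrary point of $\XX$.
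\end{proof}

The theorem contains the alternative between singular orbits found in \cite[Theorem 1.3]{BF20a} and \cite[Theorem 5.1]{BF20b}.

\begin{cor}\label{cor:alternative}
Let $f\in\Brays$ be such that periodic rays land, let $\XX$ be a Cremer, Siegel or rationally invisible cycle, and let $p\geq1$. Then there is $z\in\XX$ with the following property. For every $n$ there is a singular value $s_n$ such that $f^j(s_n)$ and $f^j(z)$ lie in the same basic region for $f^p$, for $0\leq j\leq n$. Either $s_n$ can be chosen independent of $n$, or infinitely many different singular values occur.
\end{cor}

\begin{proof}
The pieces are nested and $\XX$ is finite. So by Theorem~\ref{thm:core} there is $z\in\XX$ such that every $U_n(z)$ contains a singular value $s_n$. Finally, $f^j(U_n(z))\subset U_0(f^j(z))$ for $j\leq n$.
\end{proof}

\section{Counting cycles: the refined Fatou-Shishikura inequality}\label{sect:count}

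In this section $f$ satisfies the hypotheses of the Main Theorem. Let $\mathcal Z$ be the union of its Cremer, Siegel and rationally invisible cycles. No periodic ray lands at a point of $\mathcal Z$. For $z\in\mathcal Z$ and $k\geq1$, let $P_k(z)$ be the component of $\C\setminus f^{-k}(\Gamma(k!))$ containing $z$. These pieces are nested, $P_k(z)$ lies in a basic region for $f^{k!}$, and
\begin{equation}\label{eq:invariance}
f(P_{k+1}(z))\subset P_k(f(z)).
\end{equation}

\begin{prop}[A singular value for each cycle]\label{prop:assign}
For every cycle $\XX\subset\mathcal Z$ there are $z\in\XX$ and a singular value $s\in\bigcap_k\ov{P_k(z)}$ outside the attracting and parabolic basins. Moreover, either $s$ is exceptional or its orbit misses every $\Gamma(p)$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:core} and nestedness, there is $z\in\XX$ such that every $P_k(z)$ contains a singular value $s_k$.

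We first check that a component $A$ of an attracting or parabolic basin meets only finitely many $P_k(z)$. Choose $n$ such that $f^n(A)$ lies in an immediate basin $A'$. This is a connected subset of the Fatou set, so it misses every $\Gamma(p)$. By Theorem~\ref{thm:separation}, for large $k$ it is disjoint from the basic region for $f^{k!}$ which contains $f^n(z)$. By \eqref{eq:invariance}, $A\cap P_{k+n}(z)=\emptyset$.

Suppose that some singular value $s$ lies in all the $P_k(z)$. Then it is outside the basins, and its orbit misses every $\Gamma(p)$, as required.

Otherwise, each singular value lies in only finitely many $P_k(z)$. Since $S(f)$ is compact, a subsequence of $(s_k)$ converges to some $s\in S(f)$. We may take its terms to be distinct, with no two in the same component of a basin. Then $s\in\ov{P_k(z)}$ for all $k$, and $s\in\partial P_k(z)$ for some $k$. So $f^k(s)\in\Gamma(k!)$. By hypothesis $f^k(s)$ is not on a ray, so it is the landing point of at least two periodic rays. Hence $s$ is exceptional and belongs to $J(f)$.
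\end{proof}

\begin{proof}[Proof of the Main Theorem]
Assign to each cycle in $\mathcal Z$ the orbit of a singular value given by Proposition~\ref{prop:assign}. At most $q$ singular orbits are used.

Suppose that $r\geq2$ different cycles $\XX_1,\dots,\XX_r$ are assigned the same orbit. Then the forward orbits of their singular values have a common point $y$. By \eqref{eq:invariance} there are points $z_i\in\XX_i$ with $y\in\ov{P_k(z_i)}$ for all $i$ and $k$. For large $k$, Theorem~\ref{thm:separation} places the $z_i$ in $r$ different basic regions for $f^{k!}$. The point $y$ lies in the closure of each of them, so $y\in\Gamma(k!)$. By Proposition~\ref{prop:assign}, the singular values involved are exceptional. The point $y$ is not on a ray, so it is the landing point of a star with at most $\nu$ rays. Hence it lies on the boundary of at most $\nu$ basic regions, and $r\leq\nu$.

Thus the orbit of an exceptional value is assigned to at most $\nu$ cycles, and every other singular orbit to at most one. This proves both inequalities.
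\end{proof}

\end{document}
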